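# An entropy power inequality for conformal interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we show that the energy transmission and reflection coefficients of a two dimensional conformal interface bound its entanglement in excited states. For independent incoming signals, the entropy of any interval containing the interface is at least $\ln g$ plus the incoming entropies weighted by these coefficients. The recently proved inequality $c_{LR}\le c_{eff}$ follows from the special case with no signal. We also identify $c_{LR}/c_L$ as the largest fraction of relative entropy which the interface can transmit, and bound each outgoing entropy current in a two-temperature steady state.

## 1 Introduction

Conformal interfaces are lines along which two CFTs, with central charges $c_L$ and $c_R$, are joined in a scale invariant way. Simple examples exist for free fields [1], and strongly coupled ones are described by Janus solutions [2]. There are two common ways to measure how transparent an interface is. The first is to scatter a wave packet off it. A fraction $c_{LR}/c_L$ of the energy arriving from the left is transmitted, where $c_{LR}$ is the coefficient of the two-point function of the stress tensors on opposite sides [3, 4].

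The second is to compute the vacuum entanglement between the two sides, whose logarithmic growth defines an effective central charge $c_{eff}$ [5, 6]. It was conjectured in [7] that

$$0\le c_{LR}\le c_{eff}\le \min(c_L,c_R), \tag{1.1}$$

where the upper bound had been derived in [8]. Gutperle and Hultgreen-Mena [9] confirmed this numerically for Janus and RG-flow interfaces of minimal $d=3,N=2$ gauged supergravity. Very recently Gramaglia, Karch, Ooguri and Wang [10] proved $c_{LR}\le c_{eff}$ for compact unitary CFTs. They combined strong subadditivity with a second order expansion of the vacuum entropy around the symmetric interval.

These entropy bounds concern the vacuum. Our goal is to find the inequality which holds while radiation is falling on the interface. Let $x>0$ be the distance from the interface on either side, and set $u=t-x$, $v=t+x$. For an interval with one endpoint $(u_j,v_j)$ on each side $j=L,R$, we show that the entanglement entropy obeys

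$$S\ \ge\ \ln g+\sum_{i,j=L,R}\mathcal T_{ij}\,S^{in}_i(u_j,v_i). \tag{1.2}$$

Here $\mathcal T_{ij}$ is the fraction of energy scattered from side $i$ to side $j$, and $\ln g$ is the interface entropy. The quantity $S_i^{in}(a,b)$ is the entropy of the radiation which arrives from side $i$ between the times $a$ and $b$.

The inequality holds in every unitary interface CFT for signals created by the stress tensor, which include thermal fluxes. It holds for arbitrary independent signals if neither CFT has a spin one current or a second spin two current. In the vacuum it reduces to the bound of [10]. It also shows that the interface transmits at most the fraction $c_{LR}/c_L$ of the relative entropy of a signal, and we prove that this constant is optimal.

The form of (1.2) is that of the linear entropy power inequality, which was proved for bosonic beam splitters by König and Smith [11] and extended to include a memory in [12]. We borrow their strategy, going back to Stam [13], of comparing derivatives of entropies along a flow. An interacting interface is not a linear device, so their diffusion and Fisher information are not available. We use instead null translations and Wall's variational formula for the derivative of relative entropy [14], proved by Ceyhan and Faulkner [15] (see also [16]). Relative entropy on light cones has previously been applied to defect RG-flows in [17].

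The paper is organized as follows. In section 2 we describe the interface and the incoming signals, and state our assumptions. In section 3 we prove an inequality for relative entropies. In section 4 we show that its constants are optimal, derive (1.2), and apply it to the vacuum and to steady states. In section 5 we compare with free fields and with a supersymmetric Janus solution. Section 6 contains a discussion.

## 2 Conformal interfaces and incoming signals

We consider a unitary interface CFT without gravitational anomaly, with vacuum $\Omega$ and vacuum state $\omega$. The incoming and outgoing energy fluxes $T_j^{in}(v)$ and $T_j^{out}(u)$ depend only on the time at which the light ray touches the interface. They satisfy $T_L^{in}+T_R^{in}=T_L^{out}+T_R^{out}$ and

$$\langle T_i^{in}(s)\,T_j^{out}(s')\rangle=\frac{c_{ij}}{8\pi^2(s-s'-i0)^4}, \tag{2.1}$$

with $c_{RL}=c_{LR}$ and $c_{jj}=c_j-c_{LR}$. The transmission and reflection coefficients are

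$$\mathcal T_{ij}=\frac{c_{ij}}{c_i}\ge 0,\qquad \sum_j\mathcal T_{ij}=1,\qquad \sum_i c_i\mathcal T_{ij}=c_j . \tag{2.2}$$

We write $P_j^{in}$ and $P_j^{out}$ for the integrals of the fluxes over all times. Either pair adds up to the Hamiltonian $H$.

Let $\mathcal B(u_L,u_R)$ be the von Neumann algebra of the region $u>u_j$, $v>\max(u_L,u_R)$ on each side $j$. This region is a forward light cone, whose apex lies on the interface when $u_L=u_R$. Let $\mathcal A_i(t)$ be the algebra generated by a closed set of bosonic chiral fields, including the stress tensor, which come in from side $i$ at $v>t$. We assume the following standard properties.

**(i)** The vacuum is cyclic and separating for $\mathcal B(u_L,u_R)$, and the modular flow of $\mathcal B(t,t)$ is the dilation about its apex. The operators $P_j^{out}$ commute, are positive and annihilate $\Omega$. Conjugation by $e^{iaP_j^{out}}$ shifts $u_j$ by $a$. These are the Reeh–Schlieder and Bisognano–Wichmann properties, together with the usual description of null deformations by averaged null energy operators [18, 19].

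**(ii)** The incoming chiral fields on the two sides commute, and their vacuum correlators factorize and are those of the CFTs without the interface. They create from $\Omega$ a subspace $\mathcal H_{in}=\mathcal H_L\otimes\mathcal H_R$, and $\mathcal A_L(t)\otimes\mathcal A_R(t)\subset\mathcal B(t,t)$. This expresses the fact that a chiral field can be moved along its light ray, either far away from the interface or into the cone.

The subalgebra in (ii) is invariant under the dilations in (i). By Takesaki's theorem [20] there is a conditional expectation $E$ from $\mathcal B(t,t)$ onto it, which obeys

$$e\,X\,e=E(X)\,e, \tag{2.3}$$

where $e$ is the projector on $\mathcal H_{in}$. By a pair of independent signals we mean a state

$$\psi=(\psi_L\otimes\psi_R)\circ E, \tag{2.4}$$

with $\psi_i$ a normal state on $\mathcal A_i(t)$. Every product vector in $\mathcal H_{in}$ gives such a state, and the $\psi_i$ may also be mixed. When $\mathcal A_i$ is the full chiral algebra, (2.4) also describes the wave packets of [4], which are created by arbitrary local operators infinitely far from the interface. In that limit only chiral fields survive in the OPE of the operators which prepare the state.

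Finally we need the outgoing energy. We choose the chiral fields so that the two stress tensors are the only weight two quasi-primaries of $\mathcal A_L\otimes\mathcal A_R$. This is true in every CFT if the $\mathcal A_i$ are generated by the stress tensors. It is true for the full chiral algebras if there are no other currents of spin one or two.

Matrix elements of $T_j^{out}$ in $\mathcal H_{in}$ are three-point functions $\langle O_1T_j^{out}O_2\rangle$, with $O_{1,2}$ incoming chiral fields. Following [4] we use the $O_1\times O_2$ OPE, in which only quasi-primaries of weight two have a two-point function with $T_j^{out}$. Hence (2.1) gives

$$e\,T_j^{out}(s)\,e=\sum_i\mathcal T_{ij}\,T_i^{in}(s)\,e,\qquad \langle P_j^{out}\rangle_\Phi=\sum_i\mathcal T_{ij}\langle P_i^{in}\rangle_\Phi . \tag{2.5}$$

Since $0\le P_j^{out}\le H$, the second equation extends to all vectors $\Phi\in\mathcal H_{in}$ of finite energy.

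## 3 Relative entropy inequality

We denote relative entropies with respect to the vacuum by $D$ and reserve $S$ for entanglement entropies. For the state (2.4) we define

$$D_i(t)=D(\psi_i\|\omega)_{\mathcal A_i(t)},\qquad D(u_L,u_R)=D(\psi\|\omega)_{\mathcal B(u_L,u_R)} . \tag{3.1}$$

Relative entropy is monotonic under both restriction and composition with $E$, and it is additive for product states. Therefore

$$D(t,t)=D_L(t)+D_R(t). \tag{3.2}$$

For a product vector in $\mathcal H_{in}$ the same identity holds for the commutants. The reason is that the modular conjugation of $\mathcal B(t,t)$ commutes with $e$ and restricts to that of the subalgebra [20].

### 3.1 Signals of finite energy

We first recall the results of [15]. Let $\mathcal M(t)=e^{itP}\mathcal M e^{-itP}$ be a decreasing family of von Neumann algebras, where $P\ge0$, $P\Omega=0$ and $\Omega$ is cyclic and separating. By Borchers' theorem [21] the inclusions are half-sided modular. For a unit vector $\Phi$, let $D_\Phi(t)$ and $\bar D_\Phi(t)$ be its relative entropies on $\mathcal M(t)$ and on $\mathcal M(t)'$. We call $\Phi$ *regular* if $\langle P\rangle_\Phi<\infty$ and both relative entropies are finite for some $t$.

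**(A)** For regular $\Phi$, both relative entropies are finite for all $t$, and for $a\le b$

$$0\le D_\Phi(a)-D_\Phi(b)\le 2\pi(b-a)\langle P\rangle_\Phi . \tag{3.3}$$

**(B)** For regular $\Phi$, at any $t$ where $D_\Phi$ is differentiable,

$$-D_\Phi'(t)=2\pi\inf_{\tilde\Phi}\,\langle P\rangle_{\tilde\Phi}. \tag{3.4}$$

The infimum is over regular unit vectors which define the same state as $\Phi$ on $\mathcal M(t)$.

**(C)** A vector with $\langle P\rangle_\Phi<\infty$ and $D_\Phi(t)<\infty$ defines the same state on $\mathcal M(t)$ as some regular vector.

These statements follow from Lemma 1, Corollary 1 and Lemma 3 of [15], respectively.

Now take the signal to be $\Psi=\Psi_L\otimes\Psi_R\in\mathcal H_{in}$, where $\Psi_i$ is regular for the family $\mathcal A_i(t)$ with generator $P_i^{in}$. By symmetry we can assume $u_R\le u_L$. We hold $u_L$ fixed and consider

$$d(t)=D(u_L,t). \tag{3.5}$$

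By (i), the algebras $\mathcal B(u_L,t)$ form a family of the above type with generator $P_R^{out}$. Any product of regular vectors is regular for this family. Indeed its energy is finite by (2.5), and at $t=u_L$ both relative entropies are finite by (3.2) and its version for commutants. In particular $d$, $D_L$ and $D_R$ are Lipschitz functions.

Choose $t<u_L$ at which all three functions are differentiable. Let $\Phi_i\in\mathcal H_i$ be any regular vectors which agree with $\Psi_i$ on $\mathcal A_i(t)$. By (2.3), $\Phi=\Phi_L\otimes\Phi_R$ agrees with $\Psi$ on all of $\mathcal B(t,t)$. This algebra contains $\mathcal B(u_L,t')$ for every $t'\ge t$, so we may compute $d(t')$ using $\Phi$ in place of $\Psi$. Applying (3.3) to $\Phi$, and then (2.5), gives

$$-d'(t)\le2\pi\langle P_R^{out}\rangle_\Phi=2\pi\sum_i\mathcal T_{iR}\,\langle P_i^{in}\rangle_{\Phi_i}. \tag{3.6}$$

The left hand side does not depend on the $\Phi_i$, and they can be chosen independently of each other. Minimizing over both with (3.4), we obtain for almost every $t<u_L$

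$$-d'(t)\le-\sum_i\mathcal T_{iR}\,D_i'(t). \tag{3.7}$$

We integrate from $u_R$ to $u_L$, and use (3.2) for $d(u_L)$ together with $1-\mathcal T_{iR}=\mathcal T_{iL}$. The result is

$$\boxed{\,D(u_L,u_R)\ \le\ \sum_{i,j}\mathcal T_{ij}\,D_i(u_j)\,} \tag{3.8}$$

### 3.2 General signals

Next we show that (3.8) holds for all states (2.4) with $D_i(t_0)<\infty$, where $t_0=\min(u_L,u_R)$. The left hand side is lower semicontinuous in the state. It is therefore enough to approximate each $\psi_i$ in norm by states of regular vectors, in such a way that $D_i(t)$ converges for every $t\ge t_0$.

We drop the index $i$ and write $D(\phi)$ for the relative entropy of a state $\phi$ on $\mathcal A=\mathcal A(t_0)$. We call $\phi$ *dominated* if $\phi\le C\omega$ for some constant $C$. We use three standard facts [22–24].

1. $D$ is convex and lower semicontinuous. It is norm continuous on the states with $\phi\le C\omega$ for fixed $C$.
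2. For self-adjoint $h\in\mathcal A$, the maximum $F(h)=\max_\phi[\phi(h)-D(\phi)]$ is attained by Araki's perturbed state $\omega^h$. If $h_n\to h$ strongly with bounded norms, then $F(h_n)\to F(h)$ and $\omega^{h_n}\to\omega^h$ in norm. If $h$ is entire analytic for the modular flow, $\omega^h$ is dominated.
3. In terms of the relative modular operator of a vector $\Phi$ representing $\phi$,
$$D(\phi)=\int_0^\infty k_\lambda(\phi)\,d\lambda,\qquad k_\lambda(\phi)=\langle\Phi|(\lambda+\Delta_{\Omega,\Phi})^{-1}|\Phi\rangle-\frac1{1+\lambda}. \tag{3.9}$$
Each $k_\lambda$ is non-negative and norm continuous in $\phi$, and it can only decrease on restriction to a subalgebra.

Firstly, a dominated state is represented by a vector $a'\Omega$ with $a'\in\mathcal A'$. Average $e^{-isP}a'e^{isP}$ against a smooth probability density supported at small $s>0$. The result lies in $\mathcal A'$, has norm at most $\|a'\|$, and creates a vector of finite energy. As the support shrinks, these vectors converge to $a'\Omega$. After normalization their relative entropies converge by fact 1, and by (C) they can be replaced by regular vectors.

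Secondly, let $\tilde D(\psi)$ be the lower limit of $D(\phi)$ as dominated states $\phi$ approach $\psi$. It is convex and lower semicontinuous, and $\tilde D\ge D$. Its Legendre transform $\tilde F(h)$ is the supremum of $\phi(h)-D(\phi)$ over dominated states. Smearing $h$ with narrow Gaussians along the modular flow gives bounded entire elements $h_n\to h$, so by fact 2

$$\tilde F(h)\ge\omega^{h_n}(h)-D(\omega^{h_n})=F(h_n)+\omega^{h_n}(h-h_n)\ \longrightarrow\ F(h). \tag{3.10}$$

The Fenchel–Moreau theorem then gives

$$\tilde D(\psi)=\sup_h\,[\psi(h)-\tilde F(h)]\le\sup_h\,[\psi(h)-F(h)]\le D(\psi). \tag{3.11}$$

Combining the two steps, there are states $\psi_n\to\psi$ of regular vectors with $D(\psi_n)\to D(\psi)$.

Thirdly, write $D$ as the relative entropy on $\mathcal A(t)$ plus a remainder. By fact 3 both terms are integrals of non-negative continuous functions of the state, so both are lower semicontinuous by Fatou's lemma. Their sum converges to its finite value at $\psi$ along $\psi_n$, and hence each term converges to its value at $\psi$. This completes the proof of (3.8).

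We will also need the limit

$$\lim_{t\to\infty}D_i(t)=0. \tag{3.12}$$

The algebras $\mathcal A_i(t)$ have trivial intersection, so the norm of $\psi_i-\omega$ on $\mathcal A_i(t)$ tends to zero. Translating back to $\mathcal A_i(t_0)$, each $k_\lambda$ tends to zero, and (3.12) follows from (3.9) by dominated convergence.

## 4 Interface observables

Section 3 used only (i), (ii), (2.5) and the quoted theorems, and it needed no regulator. From now on we also use the usual relation $D=\Delta\langle K\rangle-\Delta S$ between relative entropy, the vacuum modular Hamiltonian $K$ and the cut-off entanglement entropy. We consider signals with finite relative entropy and a smooth energy flux.

### 4.1 Transmission and reflection of relative entropy

The chiral fields which go out on side $j$ at $u>t$ belong to $\mathcal B(u_L,u_R)$ with $u_j=t$, whatever the value of the other argument. We send the other argument to infinity in (3.8) and use (3.12). A Möbius transformation preserving the interface maps $(t,\infty)$ to any time window $(a,b)$. The relative entropies of the outgoing and incoming radiation in the same window therefore obey

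$$D_j^{out}(a,b)\le\sum_i\mathcal T_{ij}\,D_i^{in}(a,b). \tag{4.1}$$

For a signal from the left alone this reads $D_R^{out}\le(c_{LR}/c_L)\,D_L^{in}$. Ordinary monotonicity of relative entropy would only give the constant one.

To show that the constants are optimal we take the window $(0,\infty)$, for which $K=2\pi\int_0^\infty s\,T(s)\,ds$. Create a left signal with a diffeomorphism generated by $T_L^{in}$ and supported in $(1,1+\delta)$, obtained by rescaling a fixed one. Its flux is $\delta^{-2}\tau((s-1)/\delta)$, where $\mathcal E=\int\tau>0$. A unitary inside the window does not change the entropy, so

$$D_L^{in}=\frac{2\pi\mathcal E}{\delta}+O(1). \tag{4.2}$$

Now let $V$ be the unitary generated by $T_j^{out}$ which implements a diffeomorphism $f$ with compact support in $(0,\infty)$, where $f(1)=1$ and $f'(1)=N$. The transformation law of the stress tensor gives

$$V^\dagger KV=2\pi\int_0^\infty\frac{f(s)}{f'(s)}\,T_j^{out}(s)\,ds+C_f , \tag{4.3}$$

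with a constant $C_f$ that does not depend on $\delta$. Acting with $V$ leaves the outgoing entropy unchanged, and the resulting state has non-negative relative entropy. Using (2.5) we find

$$D_j^{out}\ge\langle K-V^\dagger KV\rangle=\mathcal T_{Lj}\Big(1-\frac1N\Big)\frac{2\pi\mathcal E}{\delta}+O(1). \tag{4.4}$$

Taking $\delta\to0$ and then $N\to\infty$, and combining with (4.1), gives

$$\sup_{\psi_L}\frac{D_R^{out}}{D_L^{in}}=\frac{c_{LR}}{c_L},\qquad \sup_{\psi_L}\frac{D_L^{out}}{D_L^{in}}=1-\frac{c_{LR}}{c_L}. \tag{4.5}$$

The energy transmission coefficient is thus exactly the strong data processing constant of the interface, relative to the vacuum.

The derivation of (4.1) also allows the left signal to be entangled with a finite dimensional memory $Z$. We tensor the algebra of $Z$ into $\mathcal A_L$ and $\mathcal B$, let the translations act trivially on it, and use the marginal of the signal as its reference state. Then (3.12) still holds, and with the right side in its vacuum the mutual informations obey

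$$I(Z:\mathrm{out}_R)+D_R^{out}\le\frac{c_{LR}}{c_L}\Big(I(Z:\mathrm{in}_L)+D_L^{in}\Big). \tag{4.6}$$

### 4.2 Entanglement entropy across the interface

The entropy of the incoming radiation in a window is

$$S_i^{in}(a,b)=\frac{c_i}{6}\ln\frac{b-a}{\epsilon}+\langle K_i^{in}(a,b)\rangle-D_i^{in}(a,b), \tag{4.7}$$

where $\epsilon$ is the UV cutoff and

$$K_i^{in}(a,b)=2\pi\int_a^b\frac{(s-a)(b-s)}{b-a}\,T_i^{in}(s)\,ds . \tag{4.8}$$

We define $S_j^{out}$ and $K_j^{out}$ in the same way. By (2.5), $\langle K_j^{out}\rangle=\sum_i\mathcal T_{ij}\langle K_i^{in}\rangle$ for every window. With (2.2), the inequality (4.1) becomes

$$S_j^{out}(a,b)\ge\sum_i\mathcal T_{ij}\,S_i^{in}(a,b). \tag{4.9}$$

Now consider a spacelike interval with endpoints $(u_L,v_L)$ and $(u_R,v_R)$, so that $\max_ju_j<\min_jv_j$. We first take $v_L=v_R=v$. The Möbius transformation which sends $v$ to infinity maps its causal diamond to one of the cones of section 2. By (i), its vacuum modular Hamiltonian is $\sum_jK_j^{out}(u_j,v)$.

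All these cones are related by unitaries which preserve the vacuum. Their vacuum entropies are therefore fixed by that of the symmetric interval, up to the usual cutoff factors:

$$S_{vac}=\ln g+\sum_j\frac{c_j}{6}\ln\frac{v-u_j}{\epsilon}=\ln g+\sum_{i,j}\mathcal T_{ij}\,\frac{c_i}6\ln\frac{v-u_j}{\epsilon}. \tag{4.10}$$

This equation also fixes our normalization of $\ln g$. Using (3.8), the entropy in the excited state satisfies

$$S=S_{vac}+\sum_j\langle K_j^{out}(u_j,v)\rangle-D\ \ge\ \ln g+\sum_{i,j}\mathcal T_{ij}\,S_i^{in}(u_j,v). \tag{4.11}$$

For $v_L\ne v_R$, choose a common value $v>\max_ju_j$. On each side, act with a diffeomorphism generated by $T_i^{in}$ which has compact support in $s>\max_ju_j$ and is a translation near $v_i$, taking $v_i$ to $v$. These unitaries belong to $\mathcal A_L$ and $\mathcal A_R$, so the new state is again of the form (2.4). They map the interval to one with $v_L=v_R=v$, and each window $(u_j,v_i)$ to $(u_j,v)$.

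The diffeomorphisms have unit derivative at all endpoints, so no cutoff is rescaled and all the entropies are preserved. Applying (4.11) to the new state gives

$$\boxed{\,S\ \ge\ \ln g+\sum_{i,j}\mathcal T_{ij}\,S_i^{in}(u_j,v_i)\,} \tag{4.12}$$

which is (1.2). By (3.2) it is an equality in every state when $u_L=u_R$.

### 4.3 Effective central charge

In the vacuum we can take the $\mathcal A_i$ to be generated by the stress tensors, so no condition on the spectrum is needed. For the equal time interval $[-l_L,l_R]$, (4.12) reads

$$S-\frac{c_L}6\ln\frac{2l_L}\epsilon-\frac{c_R}6\ln\frac{2l_R}\epsilon-\ln g\ \ge\ \frac{c_{LR}}6\ln\frac{(l_L+l_R)^2}{4\,l_Ll_R}. \tag{4.13}$$

For $l_R/l_L\to\infty$ the left hand side grows as $\frac{c_{eff}}6\ln(l_R/l_L)$ [8, 10]. Hence $c_{LR}\le c_{eff}$. Both this inequality and (4.13) follow from the convexity property established in [10]. Here they appear as the zero signal case of (4.12).

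### 4.4 Entropy currents

Suppose that the incoming fluxes are thermal with temperatures $\Theta_L$ and $\Theta_R$, which is the steady state studied in [4, 25, 26]. On any bounded window such a flux is obtained from the vacuum by the map $v\to e^{2\pi\Theta_iv}$. It is therefore a stress tensor signal, and our results apply in every CFT. The incoming entropies are

$$S_i^{in}(a,b)=\frac{c_i}6\ln\frac{\sinh\pi\Theta_i(b-a)}{\pi\Theta_i\epsilon}. \tag{4.14}$$

For the equal time interval, (4.12) gives

$$S\ \ge\ \ln g+\frac16\sum_{i,j}c_{ij}\ln\frac{\sinh\pi\Theta_i(l_i+l_j)}{\pi\Theta_i\epsilon}. \tag{4.15}$$

When $\Theta_L\ne\Theta_R$, no conformal map preserving the interface relates this state to the vacuum.

Let $J_R$ be the entropy current leaving to the right, namely the limit of $S_R^{out}(a,b)/(b-a)$ for long windows. It is bounded from below by (4.9). It is bounded from above by the entropy current of a thermal flux with the same energy. Hence

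$$c_{LR}\Theta_L+(c_R-c_{LR})\Theta_R\ \le\ \frac6\pi J_R\ \le\ \sqrt{c_R\big(c_{LR}\Theta_L^2+(c_R-c_{LR})\Theta_R^2\big)}, \tag{4.16}$$

and likewise for $J_L$. The upper bound is known, and it was argued in [26] that thin brane interfaces attain it.

The lower bound refines the second law, which constrains only $J_L+J_R$ and is recovered by adding the bounds for the two sides. It is attained by interfaces which are transparent on a common tensor factor of central charge $c_{LR}$ and totally reflecting on the rest.

## 5 Free fields and the $N=8,d=3$ Janus solution

For free fields the interface rotates the incoming fields into the outgoing ones, and the inequalities can be checked directly. For a free boson, a coherent signal from the left produces coherent outgoing states with amplitudes multiplied by $\pm\sqrt{\mathcal T_{Lj}}$. Their relative entropies are quadratic in the amplitude, so (4.1) is an equality. For a free fermion with Gaussian signals, the outgoing correlation matrix in a window is $\sum_i\mathcal T_{ij}C_i^{in}$. Then (4.9) is the concavity of the entropy as a function of the correlation matrix.

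As an interacting example we take the half-BPS Janus solution of [27], with metric

$$ds^2=d\rho^2+\kappa^2\cosh^2\!\rho\;\frac{d\xi^2-dt^2}{\xi^2},\qquad \kappa=\frac1{\cosh q}. \tag{5.1}$$

It was found in [9] that $c_{LR}=\kappa^2c$ and $c_{eff}=\kappa c$. The slice $t=0$ is a hyperbolic plane in the coordinates $\rho$ and $\kappa\ln\xi$. The endpoints of the interval lie at $\xi=l_j$ and $|\rho|=\ln(2l_j/\kappa\epsilon)$, so the geodesic length gives

$$S=\frac c6\ln\frac{2l_L}\epsilon+\frac c6\ln\frac{2l_R}\epsilon+\frac c3\ln\cosh q+\frac c3\ln\cosh(\kappa w),\qquad w=\frac12\ln\frac{l_R}{l_L}. \tag{5.2}$$

The third term is $\ln g$, and (4.13) becomes

$$\ln\cosh(\kappa w)\ge\kappa^2\ln\cosh w . \tag{5.3}$$

This holds because $\tanh(\kappa w)\ge\kappa\tanh w$ for $w\ge0$, and the two sides agree at order $w^2$.

Away from the vacuum, our results give information which would otherwise require a time dependent or non-equilibrium bulk solution. By (4.5), the largest fraction of the relative entropy of a stress tensor signal which crosses this interface is exactly $\operatorname{sech}^2q$. If only the left side is heated, (4.16) gives

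$$\frac{\pi c\,\Theta_L}{6\cosh^2q}\ \le\ J_R\ \le\ \frac{\pi c\,\Theta_L}{6\cosh q}. \tag{5.4}$$

## 6 Discussion

We have shown that the inequality between $c_{LR}$ and $c_{eff}$, which was tested in [9] and proved in [10], is the vacuum case of an inequality for excited states with independent incoming signals. The derivative of relative entropy is the smallest energy compatible with the part of the signal which has been observed. A linear relation between incoming and outgoing energies therefore implies a linear bound on entropies, and (4.5) shows that the constants cannot be improved.

If the chiral algebra contains further spin two currents, the transmitted fraction of energy depends on the signal [4]. Our results then apply as stated to stress tensor signals. For a general signal from the left, suppose that $\langle P_R^{out}\rangle\le\eta\langle P_L^{in}\rangle$ on $\mathcal H_L$. Using this in (3.6) in place of (2.5), the same argument gives $D_R^{out}\le\eta D_L^{in}$. We have not treated correlated signals from the two sides.

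For holographic interfaces, (4.12) is a statement about extremal surfaces in time dependent Janus backgrounds, and it would be interesting to derive it from the bulk null energy condition. For supersymmetric solutions obeying $c_{LR}/c=(c_{eff}/c)^2$ [9, 28], the upper bound in (5.4) equals $\pi c_{eff}\Theta_L/6$. We do not know whether it is attained, or whether this could explain that relation.

## References

[1] C. Bachas, J. de Boer, R. Dijkgraaf and H. Ooguri, *Permeable conformal walls and holography*, hep-th/0111210.

[2] D. Bak, M. Gutperle and S. Hirano, *Three dimensional Janus and time-dependent black holes*, hep-th/0701108.

[3] T. Quella, I. Runkel and G. M. T. Watts, *Reflection and transmission for conformal defects*, hep-th/0611296.

[4] M. Meineri, J. Penedones and A. Rousset, *Colliders and conformal interfaces*, arXiv:1904.10974.

[5] K. Sakai and Y. Satoh, *Entanglement through conformal interfaces*, arXiv:0809.4548.

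[6] E. M. Brehm and I. Brunner, *Entanglement entropy through conformal interfaces in the 2D Ising model*, arXiv:1505.02647.

[7] A. Karch, Y. Kusuki, H. Ooguri, H.-Y. Sun and M. Wang, *Universal bound on effective central charge and its saturation*, arXiv:2404.01515.

[8] A. Karch, Y. Kusuki, H. Ooguri, H.-Y. Sun and M. Wang, *Universality of effective central charge in interface CFTs*, arXiv:2308.05436.

[9] M. Gutperle and C. Hultgreen-Mena, *Janus and RG-interfaces in minimal 3d gauged supergravity*, arXiv:2412.16749.

[10] E. Gramaglia, A. Karch, H. Ooguri and M. Wang, *Entanglement across a conformal interface is bounded below by energy transmission*, arXiv:2611.39186.

[11] R. König and G. Smith, *The entropy power inequality for quantum systems*, arXiv:1205.3409.

[12] G. De Palma and D. Trevisan, *The conditional entropy power inequality for bosonic quantum systems*, arXiv:1706.00440.

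[13] A. J. Stam, *Some inequalities satisfied by the quantities of information of Fisher and Shannon*, Information and Control **2** (1959) 101.

[14] A. C. Wall, *Lower bound on the energy density in classical and quantum field theories*, arXiv:1701.03196.

[15] F. Ceyhan and T. Faulkner, *Recovering the QNEC from the ANEC*, arXiv:1812.04683.

[16] S. Hollands and R. Longo, *A new proof of the QNEC*, arXiv:2503.04651.

[17] H. Casini, I. Salazar Landea and G. Torroba, *Irreversibility, QNEC, and defects*, arXiv:2303.16935.

[18] T. Faulkner, R. G. Leigh, O. Parrikar and H. Wang, *Modular Hamiltonians for deformed half-spaces and the averaged null energy condition*, arXiv:1605.08072.

[19] H. Casini, E. Testé and G. Torroba, *Modular Hamiltonians on the null plane and the Markov property of the vacuum state*, arXiv:1703.10656.

[20] M. Takesaki, *Conditional expectations in von Neumann algebras*, J. Funct. Anal. **9** (1972) 306.

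[21] H.-J. Borchers, *The CPT-theorem in two-dimensional theories of local observables*, Commun. Math. Phys. **143** (1992) 315.

[22] H. Araki, *Relative entropy for states of von Neumann algebras II*, Publ. RIMS **13** (1977) 173.

[23] M. Ohya and D. Petz, *Quantum Entropy and Its Use*, Springer (1993).

[24] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, Springer (1997), section 5.4.

[25] D. Bernard, B. Doyon and J. Viti, *Non-equilibrium conformal field theories with impurities*, arXiv:1411.0470.

[26] C. Bachas, Z. Chen and V. Papadopoulos, *Steady states of holographic interfaces*, arXiv:2107.00965.

[27] K. Chen and M. Gutperle, *Janus solutions in three-dimensional N=8 gauged supergravity*, arXiv:2011.10154.

[28] S. A. Baig, A. Karch and M. Wang, *Transmission coefficient of super-Janus solution*, arXiv:2408.00059.
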